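\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kpg}{\K_{par}G}
\newcommand{\Ch}{\mathcal{P}}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Homological dimensions of partial group algebras]{Homological dimensions of partial group algebras and of their simple quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

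\begin{abstract}
We determine all the ways in which the homological dimension of a partial action of $\Z^N$, with clopen domains on a compact totally disconnected space, can depend on the ground field. It is either constant or an arbitrary function of the characteristic with values in $\{1,\ldots,N-2\}$. Every possibility occurs for a free minimal partial action whose crossed product is a simple quotient of the partial group algebra $\K_{par}\Z^N$. Consequently, a principal ample groupoid can have homological dimension one over $\Q$ and infinite homological dimension in every positive characteristic. We also compute the global dimension of $\kpg$ for every group $G$: it equals $hd_{\K}(G)+n+1$ when $|G|=\aleph_n$.
\end{abstract}

\maketitle

\section{Introduction}

The partial representations of a group $G$ over a field $\K$ are the modules over the partial group algebra $\kpg$ of \cite{DEP}. This algebra is the crossed product of a commutative algebra $B$, generated by idempotents, by a partial action of $G$ \cite{DE}. Imposing relations on the idempotents leads to the crossed products of other partial actions on totally disconnected spaces. These are algebras of ample groupoids, and they are the algebraic counterparts of many of the $C^*$-algebras treated in \cite{Ex}.

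The cohomology of partial representations was introduced in \cite{AAR}, with $B$ as the trivial module. Alves, Dokuchaev and Kochloukova \cite{ADK} added the homology and compared both theories with those of the subgroups of $G$. They defined $cd^{par}_{\K}(G)$ as the projective dimension of $B$, proved that $cd^{par}_{\K}(G)\geq cd_{\K}(G)$, and conjectured equality. Jerez \cite{Je} identified partial homology with ordinary homology in a globalized module and proved the conjecture for countable groups. Steinberg \cite{St2} bounded by $2$ the global dimension of the crossed products of semi-saturated partial actions of free groups on compact metrizable totally disconnected spaces. In \cite{St3} he characterized the ample groupoids of homological dimension zero over a given ring.

In these results the field enters only through groups: through $G$ itself, or through the isotropy groups. For instance, by \cite{St3} a principal ample groupoid has homological dimension zero over one field exactly when it has dimension zero over all fields. It is therefore natural to ask how the dimension of a partial action can depend on the field when $G$ is as simple as $\Z^N$ and there is no isotropy. Our main result answers this question completely.

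By a \emph{partial system} over $G$ we mean a partial action of $G$, with clopen domains, on a non-empty compact totally disconnected Hausdorff space $X$. Let $C(X,\K)$ be the algebra of locally constant functions, and put
$$R_{\K}(X)=C(X,\K)\rtimes G.$$
The weak global dimension of $R_{\K}(X)$ equals the flat dimension of the trivial module $C(X,\K)$ (Lemma~\ref{basic}), which is the homological dimension over $\K$ of the groupoid of the partial action. Let $\Ch=\{0,2,3,5,\ldots\}$ be the set of characteristics. We call $\delta:\Ch\to\{0,1,\ldots,\infty\}$ the \emph{dimension function} of $X$ if $\wdim R_{\K}(X)=\delta(\chr\K)$ for every field $\K$.

\medskip
{\bf Theorem A} {\it Let $N\geq1$. Every partial system over $\Z^N$ has a dimension function. A function $\delta$ occurs in this way if and only if

(1) $\delta$ is constant, with value in $\{0,\ldots,N\}$, or

(2) all the values of $\delta$ lie in $\{1,\ldots,N-2\}$.

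\noindent Each such $\delta$ is realized by a free minimal partial system $X$ for which $R_{\K}(X)$ is a simple quotient of $\K_{par}\Z^N$ for every $\K$. In case (2) one can also arrange that $X$ is a Cantor set and that
$$\gldim R_{\K}(X)=\pd_{R_{\K}(X)}C(X,\K)=\delta(\chr\K)+1 .$$}

Thus the weak dimension does not depend on the field when $N\leq3$. On the other hand, for every subset $\pi\subseteq\Ch$ there is a free minimal partial action of $\Z^4$ whose crossed product has global dimension $3$ if $\chr\K\in\pi$, and $2$ otherwise. Global actions show none of this: for a global action of $\Z^N$ on $X$ the weak dimension is always $N$. Letting the group vary, we obtain a second classification.

\medskip
{\bf Corollary B} {\it A function $\delta:\Ch\to\{0,1,\ldots,\infty\}$ is the dimension function of a free partial system over some group if and only if it vanishes everywhere or nowhere. The group can be taken countable free abelian. In particular, there is a principal ample groupoid of homological dimension $1$ over $\Q$ and of infinite homological dimension over every field of positive characteristic.}
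\medskip

We also compute the dimensions of $\kpg$ itself. Here $hd_{\K}(G)$ is the homological dimension of $G$ over $\K$.

\medskip
{\bf Theorem C} {\it For every group $G$ we have $\wdim\kpg=hd_{\K}(G)$ and
$$\gldim\kpg=\begin{cases}hd_{\K}(G)&\text{if $G$ is finite},\\ hd_{\K}(G)+n+1&\text{if } |G|=\aleph_n,\ n<\omega,\\ \infty&\text{if } |G|\geq\aleph_\omega.\end{cases}$$}

{\bf Corollary D} {\it The algebra $\kpg$ is hereditary if and only if $G$ is an at most countable locally finite group whose element orders are invertible in $\K$.}
\medskip

For example, $\gldim\K_{par}\Z=2$, whereas $cd_{\K}^{par}(\Z)=1$ by \cite{ADK}. So, in contrast with group algebras, the trivial module need not detect the global dimension.

The model for Theorem A is Dranishnikov's realization theorem for the cohomological dimensions of compact metric spaces (see \cite{Dr1}). In our setting $X$ is zero-dimensional, and the dimension comes from the large-scale shape of the orbits. We make this precise in Section~\ref{geometry}. Large-scale cohomological dimensions of metric spaces were studied by Dranishnikov \cite{Dr3} and Margolis \cite{Ma}, and the top-degree argument in Theorem~\ref{criterion} is of the kind used by Sauer \cite{Sa} for quasi-isometries of groups. Section~\ref{rigid-section} proves the restrictions on $\delta$. In Section~\ref{split-section} we split $\Z^N$ into two periodic sets that are small over different fields. The use of joins of Eilenberg--MacLane spaces for such splittings is due to Dranishnikov \cite{Dr2} (see also \cite{DD}). In Section~\ref{proofA} we superimpose infinitely many of these sets, at rapidly increasing scales, to obtain a minimal system. Theorem C is proved in Section~\ref{global-section}, using only Section~\ref{prelim}.

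The cohomological dimension of a torsion-free group can also depend on the coefficients \cite{BM}, \cite{DL}. We do not obtain a version of Corollary B for such groups. In particular, we do not decide whether a torsion-free group can have finite cohomological dimension over $\Q$ and infinite cohomological dimension over $\Z$.

\section{Notation and preliminary results}\label{prelim}

\subsection{Partial systems and their algebras}
Let $X$ be a partial system over $G$. Since the domains are clopen, the globalization $Y$ of $X$ is a locally compact totally disconnected Hausdorff $G$-space \cite{Ab}, \cite{Ex}. It contains $X$ as a compact open subset, and $GX=Y$. Put
$$\Lambda=C_c(Y,\K),\qquad S=\Lambda\rtimes G,$$
where $C_c$ denotes the compactly supported locally constant functions. All modules $M$ over these rings are assumed to satisfy $\Lambda M=M$. An $S$-module is then a $\Lambda$-module with a compatible action of $G$.

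We have $R_{\K}(X)=1_XS1_X$ and $S1_XS=S$. Hence $M\mapsto1_XM$ is an equivalence from $S$-modules to $R_{\K}(X)$-modules \cite{AM}. It preserves flat and projective dimensions and sends $\Lambda$ to $C(X,\K)$, so we may work over $S$. The involution $ug\mapsto g^{-1}u$ of $S$ lets us pass between left and right modules.

The algebra $\kpg$ is $R_{\K}(X)$ in the following case \cite{DE}, \cite{Ex}: $Y\subseteq\{0,1\}^G$ is the space of non-empty subsets of $G$, with the action by left translation, and $X$ consists of the subsets that contain the neutral element. Each non-empty closed invariant subset of this $Y$ gives a partial system whose algebra is a quotient of $\kpg$.

\subsection{Homological preliminaries}
Unadorned tensor products are over $\K$. If $V$ is a $\K G$-module and $M$ is an $S$-module, then $V\otimes M$ is an $S$-module, with $G$ acting diagonally and $\Lambda$ acting on $M$.

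\begin{lemma}\label{basic}
a) $\Tor_n^S(M,\Lambda)\simeq H_n(G,M)$. If $Y$ is compact, then also $\Ext^n_S(\Lambda,M)\simeq H^n(G,M)$.

b) $\wdim S=\fd_S\Lambda=\sup\{n\mid H_n(G,M)\neq0\text{ for some $S$-module }M\}$. In particular, $\wdim S\leq hd_{\K}(G)$.
\end{lemma}

\begin{proof}
Every $\Lambda$-module is flat, since $\Lambda$ is von Neumann regular. Thus $\K G\otimes M\simeq S\otimes_\Lambda M$ is a flat $S$-module. If $F\to\K$ is a free resolution over $\K G$, then $F\otimes M$ is a flat resolution of $M$. For $M=\Lambda$ it is $S\otimes_{\K G}F$, which is free when $Y$ is compact. This gives a).

Suppose that $\fd_S\Lambda\leq d$, and let $V$ be the $d$th syzygy of $F$, so that $V\otimes\Lambda$ is flat. For an idempotent $e\in\Lambda$, the module $Se\otimes_\Lambda M$ with the diagonal action is isomorphic to $S\otimes_\Lambda eM$, and so is flat. A flat module is a direct limit of finite sums of modules $Se$. Hence $V\otimes M=(V\otimes\Lambda)\otimes_\Lambda M$ is flat, and $\fd_SM\leq d$. Together with a) this proves b).
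\end{proof}

\begin{lemma}\label{monotone}
Let $H$ be a subgroup of $G$ and let $Z\subseteq Y$ be closed and $H$-invariant. The weak and the global dimension of $C_c(Z,\K)\rtimes H$ are at most those of $S$.
\end{lemma}

\begin{proof}
Restriction from $S$ to $\Lambda\rtimes H$ preserves projective and flat modules, and every $(\Lambda\rtimes H)$-module is a direct summand of the restriction of its induced module. So we may assume that $H=G$. The functor $C_c(Z,\K)\otimes_\Lambda-$ is exact, preserves projective and flat modules, and is the identity on modules over $C_c(Z,\K)\rtimes G$. Apply it to a resolution over $S$.
\end{proof}

We shall use three known results.

\begin{theorem}\label{known}
Let $n<\omega$.

a) \cite{Os1} If every left ideal of a unital ring $R$ is generated by at most $\aleph_n$ elements, then $\gldim R\leq\wdim R+n+1$.

b) \cite{Pi}, \cite{Os2} If $\kappa=\aleph_n$, then $\gldim C(\{0,1\}^\kappa,\K)=n+1$.

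c) \cite{ERZ} For non-zero unital $\K$-algebras, $\gldim(R\otimes R')\geq\gldim R+\wdim R'$.
\end{theorem}

\section{Weak dimension and the geometry of orbits}\label{geometry}

Until the end of Section~\ref{proofA} we write $T=\Z^N$ additively and give $\R^N$ the maximum metric.

\subsection{Thin complexes}
A \emph{grid of mesh $m$} is the image of the standard decomposition of $\R^N$ into unit cubes under a map $v\mapsto mv+w$. For a subcomplex $W$ of a grid, $C_*(W)$ denotes its cellular chain complex over $\K$. We write $C$ for the chain complex of the standard grid, which is a free resolution of $\K$ over $\K T$.

A linear map $f$ between such chain groups has \emph{displacement at most $\rho$} if, for every cell $\sigma$, the support of $f(\sigma)$ lies in the closed $\rho$-neighbourhood of $\sigma$. It is \emph{controlled} if this holds for some $\rho$. A chain map is \emph{augmented} if it commutes with the augmentations.

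\begin{lemma}\label{carrier}
Let $W$ be a subcomplex of a grid, and let $\mathfrak g$ be a grid of mesh $m$.

a) An augmented chain map $C_*(W)\to C_*(\mathfrak g)$ of displacement at most $\rho$, defined in degrees $\leq k$, extends to all degrees with displacement at most $\rho+m$. Two augmented chain maps of displacement at most $\rho$ are joined by a homotopy of displacement at most $\rho+m$.

b) If $W$ is contained, as a set, in a subcomplex $W'$ of $\mathfrak g$, then there is an augmented chain map $C_*(W)\to C_*(W')$ of displacement at most $m$.
\end{lemma}

\begin{proof}
The smallest subcomplex of $\mathfrak g$ containing the $\rho$-neighbourhood of a cell is a box. Apply the acyclic carrier theorem to these boxes, taking $\rho=0$ for b).
\end{proof}

\begin{definition}
Let $d\geq0$. A subcomplex $W$ of a grid $\mathfrak g$ is {\bf $d$-thin} over $\K$, with constant $\rho$, if there is an augmented chain map $C_*(W)\to C_*(\mathfrak g)$ of displacement at most $\rho$ that vanishes in degrees $>d$.
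\end{definition}

Thinness is preserved by translations and dilations. By Lemma~\ref{carrier}b), if $W\subseteq W'$ as sets and $W'$ is $d$-thin with constant $\rho$, then $W$ is $d$-thin with a constant depending only on $\rho$ and the two meshes.

Thinness with a given constant depends only on the characteristic. Indeed, a map over the prime field extends to $\K$. Conversely, given a map over $\K$, apply to its matrix entries a linear retraction of $\K$ onto the prime field.

For $A\subseteq T$ and an integer $r\geq1$ put
$$A^r=A+[-r,r]^N,\qquad |A|=A+[-\tfrac12,\tfrac12]^N.$$
These are subcomplexes of the standard grid and of its dual grid, respectively. Let $\langle A\rangle$ be the union of the cells of the standard grid that have all their vertices in $A$.

\subsection{A geometric criterion}
Let $X$ be a partial system over $T$, with globalization $Y$. For $y\in Y$ put
$$A_y=\{t\in T\mid y\in t\cdot X\}.$$
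Then $A_{t\cdot y}=t+A_y$, so every $A_y$ is a translate of some $A_x$ with $x\in X$.

\begin{theorem}\label{criterion}
a) $\wdim R_{\K}(X)\leq d$ if and only if for every $r$ there is $\rho$ such that all the complexes $A_x^r$, $x\in X$, are $d$-thin over $\K$ with constant $\rho$.

b) If $\pd C(X,\K)\leq d$, then the chain maps in a) can be chosen to vanish on all reduced $d$-cycles.
\end{theorem}

\begin{proof}
Suppose that $\wdim S\leq d$. Let $\Omega\subseteq C_d$ be the module of reduced $d$-cycles, and consider the exact sequence of $S$-modules
\begin{equation}\label{pure}
0\to\Omega\otimes\Lambda\to C_d\otimes\Lambda\to(C_d/\Omega)\otimes\Lambda\to0 .
\end{equation}
The modules $C_i\otimes\Lambda$ are projective, because $Y$ is a countable disjoint union of compact open sets. The last term is therefore a $d$th syzygy of $\Lambda$, and it is flat. By the standard criterion for a quotient of a projective module to be flat, every finite subset of $\Omega\otimes\Lambda$ is fixed pointwise by some $S$-homomorphism $\theta:C_d\otimes\Lambda\to\Omega\otimes\Lambda$. Choose $\theta$ fixing $\partial\sigma\otimes1_X$ for all $(d+1)$-cells $\sigma$ of $[-r,r]^N$.

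Since $\theta$ is $\Lambda$-linear, evaluation at $x$ gives a linear map $\theta_x:C_d\to\Omega$. It satisfies $\theta_x(c)=\theta(c\otimes u)(x)$ whenever $u(x)=1$. For $t\in A_x$, equivariance gives
$$\theta_x(t+c)=\bigl(t\cdot\theta(c\otimes1_X)\bigr)(x).$$
Hence $\theta_x\partial\sigma=\partial\sigma$ for every $(d+1)$-cell $\sigma$ of $A_x^r$, and the displacement of $\theta_x$ on $C_d(A_x^r)$ is bounded independently of $x$. Define $f:C_*(A_x^r)\to C$ to be the inclusion in degrees $<d$, the map $c\mapsto c-\theta_x(c)$ in degree $d$, and zero in degrees $>d$. This is the required chain map. If $\pd_S\Lambda\leq d$, then \eqref{pure} splits, and taking $\theta$ to be a retraction proves b).

Conversely, assume the thinness condition, and suppose that $e=\wdim S>d$. By Lemma~\ref{basic}, $e\leq N$ and $H_e(T,M)\neq0$ for some $S$-module $M$. Let $M_y=\K\otimes_\Lambda M$ be the stalk of $M$ at $y$, where $\Lambda$ acts on $\K$ by evaluation at $y$. An element of $M$ that vanishes in every stalk is zero, by compactness.

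Let $M'$ be the space of all families $\phi=(\phi_y:T\to M_y)_{y\in Y}$ of functions for which there is an $r$ such that every $\phi_y$ is supported in $A_y^r$. No continuity in $y$ is required. The formulas
$$(s\cdot\phi)_y(t)=\phi_y(t+s),\qquad(u\phi)_y(t)=u((-t)\cdot y)\,\phi_y(t)\qquad(s\in T,\ u\in\Lambda)$$
make $M'$ an $S$-module. Sending $m$ to the family $\phi_y(t)=(t\cdot m)_y$ embeds $M$ in $M'$. As $H_{e+1}(T,M'/M)=0$ by Lemma~\ref{basic}, we get $H_e(T,M')\neq0$.

This homology is computed by the coinvariants $(C\otimes M')_T$. The map
$$c\otimes\phi\mapsto\Bigl(\sum_{t\in T}\phi_y(t)\,(t+c)\Bigr)_{y\in Y}$$
identifies them with the complex of families $(c_y)$, where $c_y$ is a possibly infinite chain with coefficients in $M_y$, supported in $A_y^r$ for some $r$ independent of $y$.

Let $(c_y)$ be a cycle of degree $e$. By hypothesis and Lemma~\ref{carrier}, the inclusion $C_*(A_y^r)\to C$ is homotopic to a map vanishing in degree $e$, through a homotopy $h_y$ whose displacement is bounded independently of $y$. Controlled maps extend to infinite chains. Hence $(h_yc_y)$ belongs to our complex, and its boundary is $(c_y)$. Thus $H_e(T,M')=0$, a contradiction.
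\end{proof}

In particular, every partial system over $T$ has a dimension function, with values in $\{0,\ldots,N\}$.

\subsection{Duality}
The next lemma is a controlled form of Alexander duality.

\begin{lemma}\label{duality}
For $P\subseteq T$ and $0\leq k\leq N-1$ the following are equivalent.

(i) $|T\setminus P|$ is $(N-1-k)$-thin over $\K$.

(ii) There is a controlled augmented chain map $\lambda:C\to C$ with $\lambda(C_i)\subseteq C_i(\langle P\rangle)$ for all $i\leq k$.

\noindent The constant in either statement is bounded in terms of the constant in the other, independently of $P$.
\end{lemma}

\begin{proof}
Let $q:C\to C/C_*(\langle P\rangle)$ be the projection. The quotient has a basis formed by the cells not in $\langle P\rangle$. We show that (i) and (ii) are both equivalent to:

(iii) there is a controlled map $h:C\to C/C_*(\langle P\rangle)$ of degree one such that $q=\partial h+h\partial$ in degrees $\leq k$.

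Given $\lambda$, compose a controlled homotopy between the identity and $\lambda$ with $q$; this gives (iii). Given $h$, lift it to $\tilde h:C\to C$ using the cell basis, and put $\lambda=\mathrm{id}-\partial\tilde h-\tilde h\partial$; this gives (ii).

Let $\iota$ be the inclusion of $C_*(|T\setminus P|)$ in the chain complex of the dual grid. By Lemma~\ref{carrier}, (i) holds exactly when $\iota=\partial h'+h'\partial$ in degrees $\geq N-k$ for some controlled $h'$. Now $i$-cells of the standard grid correspond to $(N-i)$-cells of the dual grid. A cell is not in $\langle P\rangle$ exactly when its dual lies in $|T\setminus P|$. Under this correspondence the boundary matrices are transposes of one another, up to a sign in each degree, and $q$ is the transpose of $\iota$. The transpose of a controlled matrix is controlled, with a constant depending only on the original one. Hence (i) is equivalent to (iii).
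\end{proof}

\section{Values that do not depend on the field}\label{rigid-section}

\begin{prop}\label{rigid}
Let $X$ be a partial system over $T$, and let $d\in\{0,N-2,N-1\}$ with $d\geq0$. If $\wdim R_{\K}(X)\leq d$ for one field $\K$, then this holds for every field.
\end{prop}

\begin{proof}
Let $d=0$. A chain map witnessing that $A_x^r$ is $0$-thin takes the same non-zero value at all vertices of a component. The components therefore have diameter bounded in terms of the constant. Conversely, if they have bounded diameter, we may send each of them to one of its vertices. So the condition in Theorem~\ref{criterion} does not involve $\K$.

For the other cases put $P_{x,r}=T\setminus A_x^r$. We have $A_x^r\subseteq|T\setminus P_{x,r}|\subseteq A_x^{r+1}$. By Theorem~\ref{criterion} and Lemma~\ref{duality}, $\wdim R_{\K}(X)\leq N-1-k$ if and only if, for each $r$, there are augmented chain maps $\lambda:C\to C$ sending $C_i$ into $C_i(\langle P_{x,r}\rangle)$ for $i\leq k$, with displacement bounded independently of $x$. By Lemma~\ref{carrier} it suffices to define $\lambda$ in degrees $\leq k$. For $k=0$ the condition is therefore equivalent to the following one, which does not involve $\K$:

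\smallskip
$(H_0)$ For every $r$ there is $\rho$ such that, for all $x\in X$, every $v\in T$ is within distance $\rho$ of a point $p_v\in P_{x,r}$.
\smallskip

\noindent We claim that for $k=1$ it is equivalent to:

\smallskip
$(H_1)$ In $(H_0)$ one can choose $\rho$ and the points $p_v$ so that, for adjacent $v$ and $w$, an edge path in $\langle P_{x,r}\rangle$ joins $p_v$ to $p_w$ within distance $\rho$ of $v$.
\smallskip

The points and paths in $(H_1)$ define $\lambda$ in degrees $0$ and $1$ over any field. Conversely, suppose that $\wdim R_{\K}(X)\leq N-2$. Then $(H_0)$ holds. Fix $r$, and take maps $\lambda$ for $k=1$ whose displacement is at most an integer $\rho$. Applying $(H_0)$ to $r+\rho$, choose points $p_v\in P_{x,r+\rho}$ at uniformly bounded distance from $v$. The box $p_v+[-\rho,\rho]^N$ lies in $\langle P_{x,r}\rangle$ and contains the support of $\lambda(p_v)$.

Let $v,w$ be adjacent, and let $\gamma$ be a shortest edge path from $p_v$ to $p_w$. Then $\partial\lambda(\gamma)=\lambda(p_w)-\lambda(p_v)$. Hence $p_v$ and $p_w$ are homologous over $\K$ in the union of their two boxes and the support of $\lambda(\gamma)$. They are therefore joined by a path in this union, which lies in $\langle P_{x,r}\rangle$ at uniformly bounded distance from $v$. This proves $(H_1)$.
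\end{proof}

It follows that a dimension function taking one of the values $0$, $N-1$, $N$ is constant. This is the ``only if'' part of Theorem A. For a global action we have $A_x=T$, so $(H_0)$ fails and the weak dimension is $N$.

\section{Splitting $\Z^N$ into two thin parts}\label{split-section}

Let $L$ be a commutative ring and $d\geq1$. Let $C_{\leq d}(L)$ be the chain complex over $L$ of the $d$-skeleton of the standard grid. Let $\Gamma$ be the simplicial abelian group associated with it by the Dold--Kan correspondence. The augmentation is a map $\varepsilon$ from $\Gamma$ to the constant simplicial group $L$. Define $F(L,d)$ to be the geometric realization of $\varepsilon^{-1}(1)$, with its cellular action of $T$.

If we forget the action, $\varepsilon^{-1}(1)$ is a translate of $\ker\varepsilon$. The homotopy groups of $F(L,d)$ are thus the reduced homology groups of the $d$-skeleton over $L$. So $F(L,d)$ is an Eilenberg--MacLane space $K(\Omega,d)$ for an $L$-module $\Omega$.

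\begin{lemma}\label{classifying}
Let $W$ be a $T$-invariant subcomplex of a $T$-invariant grid. If there is a $T$-equivariant continuous map $W\to F(L,d)$, then $W$ is $d$-thin over every field that is an $L$-algebra. If there is such a map from $W$ to the $d$-skeleton of the standard grid, then $W$ is $d$-thin over every field.
\end{lemma}

\begin{proof}
As $T$ permutes the cells of $W$ freely, we may take the map to be cellular. The inclusion $\varepsilon^{-1}(1)\subseteq\Gamma$ extends linearly to a map of simplicial abelian groups. On normalized chains this gives an equivariant augmented chain map from the cellular chains of $F(L,d)$ to $C_{\leq d}(L)$. In both cases we therefore obtain an equivariant augmented chain map $C_*(W)\to C$ that vanishes in degrees $>d$. It is controlled, since $W$ has finitely many orbits of cells. Compose it with a change of grid from Lemma~\ref{carrier}b).
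\end{proof}

\begin{prop}\label{splitting}
Let $1\leq d\leq N-2$, let $\chi\in\Ch$, and let $\Sigma\subseteq\Ch\setminus\{\chi\}$ be finite. There are an odd integer $b$ and a set $P\subseteq T$, with $P+bT=P$ and $\{0,1\}^N\subseteq P$, such that

a) $P^1$ is $d$-thin in characteristic $\chi$;

b) $|T\setminus P|$ is $(N-1-d)$-thin in every characteristic, and $1$-thin in every characteristic from $\Sigma$.
\end{prop}

\begin{proof}
Let $L$ be the prime field of characteristic $\chi$. If $\chi>0$, put $L'=\Z[1/\chi]$ and let $\mathcal C$ be the class of $\chi$-primary torsion abelian groups. If $\chi=0$, put $L'=\Z/m$, where $m\geq2$ is divisible by all members of $\Sigma$, and let $\mathcal C$ be the class of $\Q$-vector spaces. Every field whose characteristic is in $\Sigma$ is an $L'$-algebra. Let $E$ be the $(N-1-d)$-skeleton of the standard grid, and put
$$F=F(L,d),\qquad F'=E\times F(L',1).$$

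\begin{claim}
The join $F*F'$ is $(N-1)$-connected.
\end{claim}

The groups $\widetilde H_j(F;\Z)$ belong to $\mathcal C$ and vanish for $j<d$. The reduced integral homology of $F(L',1)$ is uniquely $\chi$-divisible if $\chi>0$, and torsion if $\chi=0$. Hence $F(L',1)$ is acyclic with coefficients in any $J\in\mathcal C$, and
$$\widetilde H_i(F';J)\simeq\widetilde H_i(E;J)=0\qquad\text{for } i<N-1-d.$$
By the K\"unneth formula,
$$\widetilde H_{n+1}(F*F';\Z)\simeq\bigoplus_{i+j=n}\widetilde H_i\bigl(F';\widetilde H_j(F;\Z)\bigr)=0\qquad\text{for } n<N-1.$$
The join of two connected complexes is simply connected, so the claim follows from the Hurewicz theorem.

Since $\R^N$ is a free $T$-complex of dimension $N$, the claim allows us to build an equivariant map $\R^N\to F*F'$ skeleton by skeleton. Let $U$ and $V$ be the preimages of the complements of the ends $F'$ and $F$, respectively. They are $T$-invariant open sets covering $\R^N$, and there are equivariant maps $U\to F$ and $V\to F'$.

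The set $U$ is not empty. Otherwise $\R^N$ would be $(N-1)$-thin by Lemma~\ref{classifying}, contrary to Lemma~\ref{duality} for the empty set and $k=0$. After a translation we may assume that $0\in U$. As $\R^N/T$ is compact, there is an odd $b$ so large that every cube of side $2/b$ lies in $U$ or in $V$, and that $[-2/b,2/b]^N\subseteq U$. Put
$$P=\{a\in T\mid b^{-1}(a+[-1,1]^N)\subseteq U\}.$$
Then $P+bT=P$ and $\{0,1\}^N\subseteq P$. Moreover $b^{-1}P^1\subseteq U$ and $b^{-1}|T\setminus P|\subseteq V$. Now Lemma~\ref{classifying} gives a) and b).
\end{proof}

\section{Proof of Theorem A}\label{proofA}

It remains to construct the examples. In Subsections~\ref{construction}--\ref{lower} we fix a function $\delta:\Ch\to\{1,\ldots,N-2\}$.

\subsection{The construction}\label{construction}
Choose a sequence $\chi_1,\chi_2,\ldots$ in which every element of $\Ch$ occurs infinitely often, and enumerate $T\setminus\{0\}$ as $t_1,t_2,\ldots$. We define sets $P_j\subseteq T$ for $j\geq1$, each having an odd period and containing $\{0,1\}^N$.

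Let $P_{2i-1}$ be given by Proposition~\ref{splitting} for $\chi=\chi_i$, $d=\delta(\chi_i)$ and $\Sigma=\{\chi_1,\ldots,\chi_i\}\setminus\{\chi_i\}$. Let $P_{2i}=T\setminus(2t_i+bT)$ for some odd $b>2\|t_i\|+1$. These sets of even index will ensure freeness. The complex $|T\setminus P_{2i}|$ is a disjoint union of unit cubes, so it is $0$-thin.

Since $N-1-\delta(\chi_i)\geq1$, the complex $|T\setminus P_j|$ is $(N-1-\delta(\chi_i))$-thin in characteristic $\chi_i$ whenever $j\geq2i-1$. For each such pair $(i,j)$, Lemma~\ref{duality} gives a controlled augmented chain map $\lambda_{i,j}:C\to C$, defined over the prime field of characteristic $\chi_i$, with
\begin{equation}\label{push}
\lambda_{i,j}(C_n)\subseteq C_n(\langle P_j\rangle)\qquad\text{for } n\leq\delta(\chi_i).
\end{equation}
Choose a controlled homotopy $h_{i,j}$ between the identity and $\lambda_{i,j}$. For fixed $j$ there are finitely many of these maps and homotopies; let $\rho_j\geq1$ bound their displacements. Choose an odd period $b_j\geq10\rho_j$ of $P_j$, and put $m_0=1$ and $m_j=b_1\cdots b_j$. Then
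\begin{equation}\label{sum}
\sum_{j\leq k}\rho_jm_{j-1}\leq\frac1{10}\sum_{1\leq j\leq k}m_j\leq\frac{m_k}9 .
\end{equation}

For $a\in T$ let $\pi_j(a)$ be the point of $T$ obtained by rounding each coordinate of $a/m_j$ to the nearest integer. There are no ties, since $m_j$ is odd. Define
$$A=\{a\in T\mid\pi_{j-1}(a)\in P_j\text{ for all }j\geq1\}.$$
Note that $0\in A$. Let $Y$ be the set of non-empty members of the closure of $\{t+A\mid t\in T\}$ in $\{0,1\}^T$, and let $X=\{D\in Y\mid0\in D\}$. Then $R_{\K}(X)$ is a quotient of $\K_{par}T$, and $A_D=D$ for all $D\in Y$.

\begin{lemma}
The partial system $X$ is minimal and free.
\end{lemma}

\begin{proof}
The cubes $Q_k=\pi_k^{-1}(0)$ exhaust $T$. Write $a=m_kv+q$ with $v\in T$ and $q\in Q_k$. For $j\leq k$ the condition $\pi_{j-1}(a)\in P_j$ depends only on $q$, because $b_j$ is a period of $P_j$. For $j>k$ it depends only on $v$, because all the $b_i$ are odd, and it holds for $v=0$. Hence $A\cap(m_kv+Q_k)$ is either empty or equal to $m_kv+(A\cap Q_k)$.

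Let $D\in Y$. On a large ball around one of its points, $D$ agrees with a translate of $A$. So for each $k$ some translate of $D$ agrees with $A$ on $Q_k$. Thus $A$ lies in the orbit closure of $D$, which proves minimality.

If $t_i+D=D$, it follows that $t_i+A=A$, and so $a=2m_{2i-1}t_i$ belongs to $A$. But $\pi_{2i-1}(a)=2t_i\notin P_{2i}$. This contradiction proves freeness.
\end{proof}

The algebra of a minimal effective Hausdorff ample groupoid over a field is simple \cite{St1}. Hence $R_{\K}(X)$ is simple.

\subsection{The upper bound}
Fix a field $\K$ of characteristic $\chi$, and put $d=\delta(\chi)$. Given $r$, choose $j=2i-1$ with $\chi_i=\chi$ and $m_{j-1}\geq2r$. We have $A\subseteq m_{j-1}|P_j|$. This periodic set has finitely many translates under $T$, so every $D\in X$ is contained in one of them. Hence $D^r$ is contained in a translate of $m_{j-1}P_j^1$, which is $d$-thin over $\K$. Thus the complexes $D^r$ are $d$-thin with a common constant. The algebra $R_{\K}(X)$ has countable dimension, so Theorems~\ref{criterion} and~\ref{known}a) give
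\begin{equation}\label{upper}
\wdim R_{\K}(X)\leq d,\qquad\gldim R_{\K}(X)\leq d+1.
\end{equation}

\subsection{The lower bound}\label{lower}
Keep $\K$ and $d$ as above. Fix $i$ with $\chi_i=\chi$, and put $l=2i-1$ and $r=m_l$. We shall find arbitrarily large cycles in the single complex $A^r$.

Let $C^{(j)}$ be the chain complex of the grid with vertex set $m_jT$. By subdivision, $C^{(j)}\subseteq C^{(j-1)}\subseteq C$. For $j>l$, let $\lambda_j$ and $h_j$ be the maps $\lambda_{i,j}$ and $h_{i,j}$, extended to $\K$ and rescaled to act on $C^{(j-1)}$. Their displacement is at most $\rho_jm_{j-1}$. For $k>l$ put
$$\mu_k=\lambda_{l+1}\lambda_{l+2}\cdots\lambda_k:C^{(k)}\to C^{(l)}.$$
The map $\sum_{l<j\leq k}h_j\lambda_{j+1}\cdots\lambda_k$ is a homotopy between the inclusion and $\mu_k$. By \eqref{sum}, both this homotopy and $\mu_k$ have displacement at most $m_k/9$.

\begin{lemma}\label{inside}
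If $c\in C^{(k)}$ has degree at most $d$ and is supported in $[0,m_k]^N$, then $\mu_k(c)$ is supported in $A^r$.
\end{lemma}

\begin{proof}
It suffices to show that $a\in A$ for every vertex $a\in m_lT$ of a cell of $\mu_k(c)$. For $j\leq l$ we have $\pi_{j-1}(a)\in b_jT\subseteq P_j$.

For $j>l$ we claim that $a$ is within distance $m_{j-1}/9$ of $m_{j-1}\langle P_j\rangle$. If $j\leq k$, then $\lambda_j\cdots\lambda_k(c)$ is supported in this set by \eqref{push}, and the remaining maps move it by at most $m_{j-1}/9$ by \eqref{sum}. If $j>k$, then $c$ itself is supported in this set, since $\{0,1\}^N\subseteq P_j$, and $m_k\leq m_{j-1}$. This proves the claim. It follows that $\pi_{j-1}(a)$ is a vertex of $\langle P_j\rangle$, as required.
\end{proof}

For $n\in\{d,d+1\}$ let $\sigma_{n,k}$ be the cell $[0,m_k]^n\times\{0\}$, and put
$$z_{n,k}=\mu_k(\partial\sigma_{n,k}).$$
By Lemma~\ref{inside}, this is a reduced $(n-1)$-cycle in $A^r$.

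\begin{lemma}\label{survives}
If $f:C_*(A^r)\to C$ is a controlled augmented chain map, then $f(z_{n,k})\neq0$ for all large $k$.
\end{lemma}

\begin{proof}
Let $h$ be a controlled homotopy between the inclusion and $f$, and let $k$ be so large that its displacement is at most $m_k/9$. If $f(z_{n,k})=0$, then $z_{n,k}=\partial h(z_{n,k})$. Using the homotopy between $\mu_k$ and the inclusion, we see that $\partial\sigma_{n,k}$ bounds in its own $2m_k/9$-neighbourhood. The projection of this neighbourhood to the first $n$ coordinates misses the centre of $\sigma_{n,k}$. But $\partial\sigma_{n,k}$ is non-zero in the reduced homology of $\R^n$ with that centre removed, a contradiction.
\end{proof}

Suppose that $\wdim R_{\K}(X)\leq d-1$. By Theorem~\ref{criterion}a) there is a map $f$ as in Lemma~\ref{survives} that vanishes in degree $d$. The chain $\mu_k(\sigma_{d,k})$ lies in $A^r$ by Lemma~\ref{inside}, so
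$$f(z_{d,k})=\partial f\mu_k(\sigma_{d,k})=0$$
for all $k$, a contradiction. Similarly, if $\pd C(X,\K)\leq d$, then Theorem~\ref{criterion}b) gives such an $f$ with $f(z_{d+1,k})=0$ for all $k$, again a contradiction. With \eqref{upper} we conclude that
$$\wdim R_{\K}(X)=d,\qquad\gldim R_{\K}(X)=\pd C(X,\K)=d+1.$$
The set $A$ is infinite, since it is unbounded by Lemmas~\ref{inside} and~\ref{survives}. By freeness $X$ is infinite, and by minimality and compactness it then has no isolated points. So $X$ is a Cantor set.

\subsection{Constant functions. Conclusion of the proofs}
The constant function $0$ is realized by $A=\{0\}$, for which $R_{\K}(X)=\K$. For $1\leq d\leq N$ take a free minimal subshift $Z\subseteq\{0,1\}^{\Z^d}$, for instance a Sturmian coding of $d$ rationally independent rotations of the circle. Regard its elements as subsets of $\Z^d\subseteq\Z^N$, and let $X$ consist of those that contain $0$. This is a free minimal partial system over $\Z^N$, and $R_{\K}(X)$ is a simple quotient of $\K_{par}\Z^N$. It is Morita equivalent to $C(Z,\K)\rtimes\Z^d$, which has weak dimension $d$ by the remark at the end of Section~\ref{rigid-section}. This completes the proof of Theorem A.

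\begin{proof}[Proof of Corollary B]
By \cite[Theorem B]{St3}, a principal ample groupoid has homological dimension zero over $\K$ if and only if it is a directed union of compact open subgroupoids. So $\delta$ vanishes everywhere or nowhere. The zero function was realized above.

Suppose that $\delta\geq1$. For $n\geq1$ let $X_n$ be a free partial system over $G_n=\Z^{n+2}$ with dimension function $\min(\delta,n)$. Let $X$ be the one-point compactification of $\bigsqcup_nX_n$, and let $G=\bigoplus_nG_n$. A non-zero element of $G_n$ acts on $X_n$ as before and is undefined elsewhere. All other non-zero elements of $G$ have empty domain. This is a free partial system, and $R=R_{\K}(X)$ is the unitization of $J=\bigoplus_nR_{\K}(X_n)$.

Each $R_{\K}(X_n)$ is a direct factor of $R$. For an $R$-module $M$, the submodule $JM$ is a direct sum of modules over these factors, and $M/JM$ is a direct sum of copies of the flat module $R/J$. Hence $\wdim R=\sup_n\wdim R_{\K}(X_n)=\delta(\chr\K)$.
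\end{proof}

\section{The global dimension of $\kpg$}\label{global-section}

In this section $Y$ is the space of non-empty subsets of $G$, so that $S=C_c(Y,\K)\rtimes G$ is Morita equivalent to $\kpg$.

\begin{lemma}\label{nets}
If $G$ is countably infinite, there is a compact invariant set $Z\subseteq Y$ containing infinitely many pairwise disjoint non-empty invariant subsets $Z_1,Z_2,\ldots$ that are clopen in $Z$.
\end{lemma}

\begin{proof}
Choose finite symmetric sets $\{1\}\subsetneq E_1\subseteq E_2\subseteq\cdots$ as follows. Given $E_k$, choose $g_k$ with $g_kE_k\cap E_k=\varnothing$, put $F_k=E_k\cup g_kE_k$, and let $E_{k+1}=F_k^{-1}F_k$. Call $D\subseteq G$ \emph{$k$-separated} if $g^{-1}h\notin E_k$ for all distinct $g,h\in D$. Such a set is maximal exactly when it meets every translate $gE_k$.

Let $Z_k$ be the set of complements of maximal $k$-separated sets. It is non-empty, closed and invariant. Let $Z$ be the closure of $\bigcup_kZ_k$ in $\{0,1\}^G$. Every member of $Z$ has a $1$-separated complement and so is non-empty. Thus $Z\subseteq Y$.

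A member of $Z_k$ omits at least two points of $F_k$. For $l>k$, a member of $Z_l$ omits at most one. Hence $Z_k$ is disjoint from the closure of $\bigcup_{l>k}Z_l$, and the lemma follows.
\end{proof}

\begin{prop}\label{countable}
If $G$ is countably infinite and $d=hd_{\K}(G)<\infty$, then $\gldim S\geq d+1$.
\end{prop}

\begin{proof}
Take $Z$ and the $Z_k$ from Lemma~\ref{nets}. Put $S'=C(Z,\K)\rtimes G$, $J_k=C(Z_k,\K)$ and $J=\bigoplus_kJ_k\subseteq C(Z,\K)$. By Lemma~\ref{monotone} it suffices to derive a contradiction from $\gldim S'\leq d$.

Let $V$ be the $d$th syzygy in a free resolution of $\K$ over $\K G$, with $V=\K$ if $d=0$, and let $\beta\in H^d(G,V)$ be the canonical class. By dimension shifting, cap product with $\beta$ is an injection $H_d(G,W)\to(V\otimes W)_G$ for every $\K G$-module $W$. Choose $W$ and $0\neq z\in H_d(G,W)$. Since $H_{d+1}(G,-)=0$, the image of $z$ in $H_d(G,J_k\otimes W)$ under the inclusion of the constant functions is non-zero. Let $\beta_k$ be the image of $\beta$ in $H^d(G,V\otimes J_k)$. It follows that
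$$0\neq\beta_k\cap z\in(V\otimes J_k\otimes W)_G\qquad\text{for every }k.$$

By assumption $\Ext_{S'}^{d+1}(C(Z,\K)/J,V\otimes J)=0$, so the restriction map
$$\Ext^d_{S'}(C(Z,\K),V\otimes J)\to\prod_k\Ext^d_{S'}(J_k,V\otimes J)$$
is surjective. The idempotents $1_{Z_k}$ are central in $S'$. By Lemma~\ref{basic}a), this map is therefore the map
$$H^d(G,V\otimes J)\to\prod_kH^d(G,V\otimes J_k)$$
induced by the projections. Let $\alpha$ be a preimage of $(\beta_k)_k$. Then $\alpha\cap z$ is an element of the direct sum $\bigoplus_k(V\otimes J_k\otimes W)_G$ all of whose components are non-zero, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem C]
Lemma~\ref{basic} gives $\wdim\kpg\leq hd_{\K}(G)$. Lemma~\ref{monotone}, applied to the fixed point $G\in Y$, gives the opposite inequality. If $G$ is finite, then $\kpg$ is finite dimensional, and its weak and global dimensions agree.

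Let $|G|=\aleph_n$ with $n<\omega$. We may assume that $d=hd_{\K}(G)$ is finite. As $\dim_{\K}\kpg=\aleph_n$, Theorem~\ref{known}a) gives $\gldim\kpg\leq d+n+1$. For $n=0$ equality follows from Proposition~\ref{countable}.

Let $n\geq1$. Homology commutes with direct limits, so $G$ has a finitely generated subgroup $H$ with $hd_{\K}(H)=d$. Let $Z\subseteq Y$ consist of the unions of right cosets $Hg$ that contain $H$. Since $H$ is countable, $Z$ is homeomorphic to $\{0,1\}^{\aleph_n}$. It is closed, and $H$ fixes it pointwise. By Lemma~\ref{monotone} and Theorem~\ref{known}b),\,c),
$$\gldim\kpg\geq\gldim\bigl(C(Z,\K)\otimes\K H\bigr)\geq n+1+d.$$

Finally, suppose that $|G|\geq\aleph_\omega$. For every $n<\omega$ the space $Y$ contains a closed copy of $\{0,1\}^{\aleph_n}$. The same argument with $H=1$ gives $\gldim\kpg\geq n+1$ for every $n$.
\end{proof}

\begin{proof}[Proof of Corollary D]
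The homological dimension of a finite group over $\K$ is $0$ or $\infty$. So Theorem C shows that $\gldim\kpg\leq1$ exactly when $G$ is at most countable and $hd_{\K}(G)=0$. The last condition holds exactly when $G$ is locally finite with element orders invertible in $\K$. This classical fact is the case of groups in \cite[Theorem B]{St3}.
\end{proof}

\end{document}
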